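\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\BSD}{BSD}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
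\newcommand{\Gm}{\mathbb G_m}
\newcommand{\LL}{\mathscr L}
\newcommand{\q}{\mathfrak q}

\begin{document}

\title[Locally trivial Brauer classes]{Period, index and cyclicity for locally trivial Brauer classes on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth projective geometrically integral curve over a number field $k$. Using the finiteness of Tate--Shafarevich groups, we prove that period equals index on all of $\Sha\Br(k(C))$. This was conjectured by Iyer and Parimala, who proved it for classes of period $2$ on curves of genus $2$ with a rational point. We also prove that a class of squarefree period $N$ in this group is represented by a cyclic algebra of degree $N$, provided $k$ contains the $N$-th roots of unity.
\end{abstract}

\maketitle

The \emph{period} of a Brauer class over a field is its order, and its \emph{index} is the degree of the division algebra which represents it. Over a number field the two are equal, and every central division algebra is cyclic. We study both statements for locally trivial classes on curves.

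Let $k$ be a number field, $C$ a smooth projective geometrically integral curve over $k$, and
$$\Sha\Br(k(C))=\ker\Big(\Br(k(C))\to\prod_v\Br(k_v(C))\Big),$$
where $v$ runs over the places of $k$. This is a subgroup of $\Br(C)$ (\cite{PS}). Iyer and Parimala (\cite{IP}) proposed the following.

\begin{conj}
Every class in $\Sha\Br(k(C))$ has index equal to its period.
\end{conj}

The case of elliptic curves goes back to Cassels (\cite{Ca}). The main theorem of \cite{IP} is the case of period $2$ on a curve of genus $2$ with a rational point. Its proof uses the explicit geometry of twisted moduli spaces of vector bundles, whose Hasse principle Lieblich (\cite{Lb}) had related to the period-index problem. These spaces are studied further in \cite{Go} and \cite{GGL}, with applications over $C_1$ fields.

We prove the whole conjecture, and a cyclicity theorem, from the following input.
\begin{itemize}
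\item[(F)] \emph{The Tate--Shafarevich group of an abelian variety over a number field is finite.}
\end{itemize}
This is a recent theorem of OpenAI (\cite[Theorem 1.1]{O}). We cite it after Gehrunger (\cite[\S1]{Ge}) and have not examined its proof. It is used only in \S\ref{parity}, for Jacobians. A reader who does not wish to rely on that preprint should read (F) as a hypothesis of both theorems below.

\begin{theorem}[cf. \ref{per-ind}]\label{thmA}
Let $C$ be a smooth projective geometrically integral curve over a number field $k$. Then every class in $\Sha\Br(k(C))$ has index equal to its period.
\end{theorem}

There is no condition on the genus or the period, and $C$ need not have a zero-cycle of degree one. We deduce this from a finer statement.

\begin{theorem}[cf. \ref{symbol}]\label{thmB}
Let $\alpha\in\Sha\Br(k(C))$ have squarefree period $N$, and suppose that $\mu_N\subset k$. Then $\alpha$ is the class of a cyclic algebra of degree $N$ over $k(C)$.
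\end{theorem}

Any algebra of prime degree $p$ becomes cyclic over an extension of degree prime to $p$. The point of Theorem \ref{thmB} is that no extension is needed, which for $p\geq5$ is more than a statement about the index. We do not prove cyclicity for other periods, or in the absence of roots of unity.

We split a class of prime period $p$ by a cover $y^p=cf$, in which the function $f$ is fixed and the constant $c$ varies. We arrange that all the Prym varieties of this family have positive rank. We then choose $c$ so that descent leaves only one possible class for a point of infinite order, namely the given one. This strategy is Swinnerton-Dyer's (\cite{SD}), as developed by Harpaz and Skorobogatov (\cite{HS}) and, with a second descent, by Harpaz (\cite{Ha}). The control of Selmer groups by auxiliary primes, and the use of dihedral symmetry to force odd rank, come from Mazur and Rubin (\cite{MR1}, \cite{MR2}). Our descent maps are of the kind studied by Poonen and Schaefer (\cite{PSc}), and for $p=2$ we use a quadratic form in the manner of Poonen and Rains (\cite{PR}).

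In \S\ref{descent} and \S\ref{local} we describe the descent maps and their local images. In \S\ref{family} we construct $f$, and in \S\ref{parity} we compute the parity of the ranks. In \S\ref{selmer} we define two Selmer groups and a pairing between them. In \S\ref{prelim} and \S\ref{special} we show how to prescribe these by varying $c$. The theorems are proved in \S\ref{main}.

\section{Descent on cyclic covers}\label{descent}

Fix a prime $p$. In \S\S\ref{descent}--\ref{special} base fields contain $\mu_p$, which we identify with $\F_p$. We write $K^*/p$ for $K^*/K^{*p}$, and $(\varphi,f)$ for the class of a symbol algebra of degree $p$. A subspace equal to its own orthogonal is called \emph{Lagrangian}.

Let $C$ be a smooth projective geometrically integral curve over a field $K$ of characteristic zero. Let $f$ be a function with divisor $S_+-S_-$, where $S_\pm$ are nonempty, reduced and disjoint. Put $S=S_+\cup S_-$ and $U=C\setminus S$, with inclusions $i$ and $j$ into $C$. For $s\in S$ put $\epsilon_s=\mathrm{ord}_s f=\pm1$. Let
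$$H=H^1(S,\mu_p)=K(S_+)^*/p\times K(S_-)^*/p,\qquad \widetilde H=H^2(C,j_!\mu_p).$$
We have norm maps $N_\pm:H\to K^*/p$ and a boundary map $d:H\to\widetilde H$. The kernel $E$ of $d$ is the image of $H^1(C,\mu_p)$. It contains the diagonal image of $K^*$, whose elements we call \emph{constants}. The cycle class $c_1$ of divisors on $U$ embeds $\Pic(C,S)/p$ in $\widetilde H$, and the image contains $dH$.

Let $\pi:D\to C$ be the cover $y^p=f$, and $\sigma$ a generator of its group. Put $T=\ker(\Nm:\pi_*\Gm\to\Gm)$ and $T'=\pi_*\Gm/\Gm$. Evaluation at the ramification points maps $T$ to $i_*\mu_p$, and there are exact sequences of \'etale sheaves
\begin{gather*}
0\to\mu_p\to T\to T'\to0,\qquad 0\to T'\xrightarrow{1-\sigma}T\to i_*\mu_p\to0,\\
0\to j_!\mu_p\to T\to T'\oplus i_*\mu_p\to0.
\end{gather*}
Put $G=H^1(C,T)$ and $G'=H^1(C,T')$. These are modules over $\Z[\zeta_p]$ through $\sigma$. The three sequences give maps $\delta:G'\to H^2(C,\mu_p)$, $\partial:G\to H$, and a lift $\tilde\delta:G'\to\widetilde H$ of $\delta$. They satisfy
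\begin{equation}\label{exact}
\ker\delta=\mathrm{im}(G\to G'),\qquad\ker\partial=(1-\sigma)G',\qquad\partial G=d^{-1}(\tilde\delta G').
\end{equation}

An element of $G$ is a line bundle on $D$ with a trivialisation of its norm. It is represented by a divisor $Z$ on $\pi^{-1}U$ and a function $\varphi$ with $\Nm Z=\dv\varphi$, and its image under $\partial$ is $\varphi(S)$. For $A\in\Br(U)[p]$, let $\res A\in H$ be the family of residues of $A$ raised to the powers $\epsilon_s$. We normalise so that $\res(\varphi,f)=\varphi(S)$ when $\varphi$ is a unit along $S$. Every class split by $D$ has this form, and it is unramified on $U$ exactly when $\dv\varphi$ is a norm. Hence
\begin{equation}\label{residues}
\partial G=\{\res A\ :\ A\in\Br(U)\text{ is split by }D\}.
\end{equation}

There is an exact sequence
$$0\to\Pic D/\pi^*\Pic C\to G'\to\ker(\Br C\to\Br D)\to0.$$
Up to sign, $\tilde\delta$ sends a divisor $Z$ on $\pi^{-1}U$ to $c_1(\Nm Z)$, and the Brauer class of $\delta(g)$ is the image of $g$ in the last term. In particular \emph{the Brauer class of any element of $\delta G'$ is split by $D$}.

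\begin{lemma}\label{cup}
Let $p$ be odd. Each $t\in H^1(C,j_!\mu_p)$ defines an element of $G'$ whose image under $\tilde\delta$ is a fixed nonzero multiple of $t\cup f$. Each $A\in\Br(U)$ split by $D$ has a lift $\tilde A\in H^2(U,\mu_p)$ with $\tilde A\cup f=0$.
\end{lemma}

\begin{proof}
The kernel of $1-\sigma$ on $T'$ is $j_!\mu_p$. On $U$ we have $T\simeq T'$, and the kernel of $(1-\sigma)^2$ is an extension of $\mu_p$ by $\mu_p$ whose class is a nonzero multiple of $f$. This gives the first claim. For $A=(\varphi,f)$, a nonzero multiple of the Kummer class of $(Z,\varphi)$ for $1-\sigma$ on $T|_U$ lifts $A$. It comes from a Kummer class for $(1-\sigma)^2$, so its cup product with $f$ is zero.
\end{proof}

\section{Local conditions}\label{local}

Suppose now that the base field is a completion $K_v$ of a number field. Write
$$L_v=\partial G\subset H_v,\qquad\widetilde L_v=\tilde\delta G'\subset\widetilde H_v,\qquad M_v=\delta G'\subset H^2(C_v,\mu_p).$$
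Hilbert symbols give a perfect pairing $\langle y,w\rangle_v=\sum_s\epsilon_s(y_s,w_s)_s$ on $H_v$. Cup product gives perfect pairings on $H^2(C_v,\mu_p)$, and between $\widetilde H_v$ and $H^2(U_v,\mu_p)$. For finite $v$, the evaluation $A(Z)$ of Brauer classes on divisors makes $\Br(C_v)[p]$ dual to $\Pic(C_v)/p$ (\cite{Lic}), and $\Br(U_v)[p]$ dual to $\Pic(C_v,S_v)/p$ (\cite{SvH}). By reciprocity on $C_v$,
\begin{equation}\label{recip}
\langle y,\res A\rangle_v=\pm A(dy),
\end{equation}
with a sign depending only on conventions.

\begin{defin}
The place $v$ is \emph{standard} for $f$ if $\Nm:\Pic D_v\to\Pic C_v$ is surjective and $\Br C_v\to\Br D_v$ is injective.
\end{defin}

For finite $v$ the two conditions are equivalent by duality. At a standard place, $M_v=\Pic(C_v)/p$ and $\widetilde L_v$ consists of the classes $c_1(\Nm Z)$.

\begin{lemma}\label{lagr}
The subspace $L_v$ is Lagrangian. In particular $N_+=N_-$ on $L_v$.
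\end{lemma}

\begin{proof}
Let $v$ be finite. By \eqref{exact}, $y\in L_v$ if and only if $dy=c_1(\Nm Z)$ for some $Z$. By duality on $C$ and on $D$, this holds if and only if $A(dy)=0$ for all $A\in\Br(U_v)$ split by $D$. Now use \eqref{residues} and \eqref{recip}.

Let $v$ be real, so that $p=2$. The divisor of $\varphi$ is a norm exactly when $\varphi$ does not change sign on the set $f<0$. By Weierstrass approximation, $L_v$ consists of the sign vectors on $S(\mathbb R)$ which agree at the two ends of each arc of this set. This space is Lagrangian.

The last assertion holds because $L_v$ contains the constants.
\end{proof}

Suppose that $v\nmid p$ is finite and that $C$ has a smooth model with special fibre $C_0$. If the closure of $S$ is \'etale, we identify the closed points of $S_v$ with their reductions and put
$$R_v=\ker\big(\F_p[S_v]\to\Pic(C_0)/p\big),\qquad \val(w)=\sum_s\epsilon_s\,v(w_s)\,s\quad(w\in H_v).$$
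For an unramified $y\in H_v$, let $y(s)\in\F_p$ be the residue symbol of $y_s$, and extend linearly to $\F_p[S_v]$. Then $y(S_\pm)$ is the symbol of $N_\pm y$, and $\langle y,w\rangle_v=\pm y(\val w)$.

\begin{lemma}\label{good}
Let $v$ be as above, and let $e$ be the order of $f$ along $C_0$.
\begin{enumerate}
\item[(a)] If $e=0$, and $f|_{C_0}$ is a $p$-th power or has a simple zero, then $v$ is standard.
\item[(b)] Let $S$ have \'etale closure and $p\mid e$. Then $v$ is standard, and $L_v$ is generated by the constants and the unramified $w$ with $w(S_+)=w(S_-)$. Every unramified class of $\widetilde H_v$ lies in $\widetilde L_v+dy$ for some unramified $y$.
\item[(c)] Let $S$ have \'etale closure and $p\nmid e$. Then $\val(L_v)=R_v$. The unramified classes in $L_v$ are those vanishing on $R_v$; they are the restrictions of the classes $t\in H^1(C_0,\mu_p)$. The image of the norm in $\Pic(C_v)/p$ is spanned by the points of $S_v$. If $p$ is odd, $\widetilde L_v$ is generated by the classes $c_1(\Nm Z)$ and the classes $t\cup f$ of Lemma \ref{cup}, and $M_v$ is Lagrangian.
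\end{enumerate}
\end{lemma}

\begin{proof}
(a) The residue along $C_0$ embeds $\Br(C_v)[p]$ in $H^1(C_0,\F_p)$. The residue of a class split by $D$ is a multiple of the Kummer class of $f|_{C_0}$. Being unramified, it is zero.

(b) We may take $e=0$, so (a) applies. The unramified part of $\widetilde H_v$ is $\Pic(C_0,S_0)/p$, where $S_0$ is the reduction of $S$. By class field theory for the tame cover $D_0\to C_0$, its quotient by norms is $\F_p$, and $dy$ maps to $\pm y(S_+-S_-)$. Norms on the special fibre lift to norms. This proves the last assertion, and shows that $L_v$ contains the group described. That group has half the dimension of $H_v$.

(c) For $m\in R_v$, choose a class $\varphi\in H^1(C_0\setminus S_0,\mu_p)$ with divisor $m$ modulo $p$, and lift it to $U_v$. Then $\val(\res(\varphi,f))=-em$. Since $H^1(C_0,\mu_p)$ is dual to $\Pic(C_0)/p$, its restrictions to $S$ are the unramified classes vanishing on $R_v$. These two kinds of elements span a subspace of half the dimension of $H_v$, so they span $L_v$.

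The points of $S_v$ are norms. If $t\in H^1(C_0,\mu_p)$ vanishes on them, then $(t,f)\in\Br(C_v)$ is split by $D$ and has residue $\pm et$ along $C_0$. By duality, the points of $S_v$ therefore span the norms, and the classes $(t,f)$ exhaust $\ker(\Br C_v\to\Br D_v)$. For odd $p$ this gives the generators of $\widetilde L_v$, and shows that $M_v$ has the same dimension as $\Pic(C_v)/p$. Finally $M_v$ is isotropic, because classes split by $D$ vanish on norms and $f\cup f=0$.
\end{proof}

\begin{lemma}\label{quad}
Let $p=2$. Suppose that $C$ and $f$ are defined over a number field $K$, and that $S_+$ is congruent to the canonical class modulo $2\Pic C$. For $c\in K^*$ there are quadratic forms $Q^c_v$ on $\{y\in H_v:N_+y=N_-y\}$, with polar forms $\langle\ ,\ \rangle_v$, such that
\begin{enumerate}
\item[(a)] $\sum_vQ^c_v(y)=0$ for $y\in H$ with $N_+y=N_-y$;
\item[(b)] $Q^c_v$ vanishes on the space $L_v$ attached to $cf$;
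\item[(c)] $Q^c_v(y)$ is independent of $c$ if $N_-y=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a rational differential $\eta$ with $\dv\eta\equiv S_+$ modulo $2$. The second residues of $\eta\langle1,-cf\rangle$ along $S$ give a rank one form $\langle\gamma_c\rangle$ over $K(S)$. Here $\gamma_c=(\gamma_+,c\gamma_-)$ with $\gamma_\pm$ independent of $c$. The transfer to $K_v$ of $\gamma_c\langle1,-y\rangle$ has trivial discriminant; let $Q_v^c(y)$ be its Clifford invariant. The polar form is as stated, because on $I^2$ the Clifford invariant takes transfer to corestriction.

Assertion (a) is the reciprocity law for $\Br K$. Replacing $c$ by $cc'$ adds $(c',N_-y)_v$, which gives (c). If $\varphi$ is a unit along $S$ and $\dv\varphi$ is a norm, then $\eta\langle1,-cf\rangle\otimes\langle1,-\varphi\rangle$ has no second residue on $U$. The residue theorem for Witt groups (\cite{GHKS}) says that the transfers of all second residues sum to zero. So the transfer of $\gamma_c\langle1,-\varphi(S)\rangle$ is hyperbolic, which gives (b).
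\end{proof}

\section{A family of covers}\label{family}

From here to the end of \S\ref{special}, $k\supset\mu_p$ is a number field, and $C/k$ has genus $g$ and Jacobian $J$. We assume that \emph{$g\geq2$, or that $g=1$ and $p\geq5$}.

Take a line bundle $\mathscr M$ of large degree. Put $\LL=\mathscr M^{2p}$ if $p$ is odd, and $\LL=\omega_C\otimes\mathscr M^2$ if $p=2$. The degree $n$ of $\LL$ is large, even and divisible by $p$. Fix a finite Galois extension $k_1/k$ over which $C$ has a point, $J[p]$ is constant, and $\LL$ is a $p$-th power. Let $V\simeq J[p]$ be the group of classes in $H^1(C_{k_1},\mu_p)$ which vanish at that point.

We shall take two sections $h_0,h_1$ of $\LL$ and put
$$f=\frac{h_0-ah_1}{h_0+ah_1},\qquad K=k(a),\qquad K_1=Kk_1.$$
If $p=2$, then $a\in k$. If $p$ is odd, $K/k$ is quadratic, with involution $\tau$ and $\tau a=-a$; thus $\tau f=f^{-1}$. \emph{All conditions involving $\tau$ are to be ignored when $p=2$.}

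Let $\vartheta$ be a rational section over $K_1$ of a $p$-th root of $\LL$, with divisor disjoint from $S$. If $\LL$ is a $p$-th power over $k$, we take $\vartheta$ over $k$. Put $h_\pm=(h_0\mp ah_1)/\vartheta^p$, so that $f=h_+/h_-$. Let $\rho\in K_1^*$ be the norm of $h_+|_{S_-}$.

\begin{prop}\label{construct}
One can choose $h_0,h_1,a$, and a place $v_0\nmid2p$ of good reduction for $C$ and unramified in $K_1$, with the following properties.
\begin{enumerate}
\item The Galois group of $S$ over $K_1$ is $\mathfrak S_n\times\mathfrak S_n$. No nonzero $t\in V$ restricts to a class from $K_1^*$ on $S_+$ or on $S_-$.
\item Every place of $K$ is standard for $f$.
\item If $e\in K^*$ is a $p$-th power in $K_1$ but not in $K$, then $(e,1)\notin L_v$ for some $v\nmid v_0$.
\item The valuation of $\rho$ at each place above $v_0$ is $1$ modulo $p$.
\item If $p=2$, the closures of $S_+$ and $S_-$ at $v_0$ are \'etale, and they meet transversally in one rational point.
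\item If $p$ is odd, then $K\not\subset k_1$. The places above $2p$ and the bad places of $C$ split in $K$, and $D$ has good reduction at the inert places. Exactly one prime ramifies in $K$, and there the Jacobian of $D$ over $K$ has Tamagawa number $p^{n-1}n^{p-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Riemann--Roch and weak approximation, using distinct good places of large norm unramified in $k_1$, choose $h_0,h_1$ as follows.
\begin{enumerate}
\item[(i)] The map $\xi=h_0/h_1$ has degree $n$ and is simply branched. Its branch values are different from $0$ and $\infty$, and no two of them are opposite.
\item[(ii)] At a place $v_0$, the divisors of $h_0$ and $h_1$ on the smooth model are \'etale and meet transversally in one rational point.
\item[(iii)] For each $\gamma\in\Gal(k_1/k)$, the section $h_0$ has a rational zero over $k_{v_\gamma}$ for some place $v_\gamma$ with Frobenius $\gamma$. For $\gamma=1$, the rational zeros span $\Pic(C_{v_\gamma})/p$.
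\end{enumerate}
Let $\Sigma_1$ be a finite set of places of $k$. We require it to contain the places just used, those above $2p\infty$, those ramified in $k_1$, and those where $C$, the pencil or condition (i) degenerates.

At each $v\in\Sigma_1$ we ask that $a$ lie in $k_v$ and be small. The one exception is $v_0$ when $p=2$. There we ask that $a$ be a unit for which both $h_0\pm ah_1$ have simple zeros modulo $v_0$, which gives (5).

The covers $\xi$ and $-\xi$ have monodromy $\mathfrak S_n$ and disjoint branch loci, so their joint geometric monodromy is $\mathfrak S_n\times\mathfrak S_n$. For each conjugacy class of this group, Chebotarev's theorem over finite fields gives a further place $v$ split in $k_1$, and a unit $a_v$ with Frobenius in that class. We ask that $a$ be close to $a_v$.

If $p=2$, strong approximation gives such an $a\in k$ which is integral at all other places, except possibly one where $-1$ is a square. If $p$ is odd, choose the small local values of $a^2$ to be $n!$-th powers. The id\`ele formed by the prescribed values of $a^2$ is then everywhere a local norm from the splitting field of $h_0$. By class field theory and Chebotarev's theorem, there is $a^2\in k$ close to these values which is a unit at all other places except one prime $q_0$. Moreover we can arrange that $q_0$ splits completely in that field, and that $a^2$ has valuation $1$ there.

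(1) The Galois group over $K_1$ meets every conjugacy class, so it is the whole group. The second claim follows from (iii) with $\gamma=1$, since there $S_\pm$ are close to $\dv h_0$.

(2) When $a$ is small at $v$, the function $f$ is close to $1$ on any given finite set of closed points outside $\dv h_0$, so these points split in $D$. Take points generating $\Pic(C_v)/p$. If $v$ is real, include a point on each component of $C(k_v)$; by Witt's theorem these detect $\Br C_v$. At all remaining places Lemma \ref{good}(a) applies.

(3) We may assume that $e\in k^*$ has a $p$-th root in $k_1$. At $v=v_\gamma$, for some $\gamma$, there is $e'$ with $(e,e')_v\neq0$. Fix in advance $\varphi\in k_v(C)$ with value $e'$ at one rational zero of $h_0$ and value $1$ at the others. For small $a$ the divisor of $\varphi$ splits in $D$. So $\varphi(S)\in L_v$, and it pairs nontrivially with $(e,1)$.

(4) Modulo $p$, this valuation is the intersection number of the closures of $S_+$ and $S_-$. By (ii) that number is $1+n\,v_0(2a)$.

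(6) The field $K$ is ramified exactly at $q_0$, and $k_1$ is unramified there. Suppose that $a$ reduces to a branch value at an inert place. Then so does its conjugate $-a$, contrary to (i). Hence $S$ is \'etale at inert places and $D$ has good reduction. Above $q_0$, blow up the $n$ zeros of $h_0$ on the special fibre and normalise in $D$. The result is a regular semistable model. Its special fibre consists of $p$ copies of the reduction of $C$ and $n$ rational curves, all defined over the residue field. Its dual graph is the complete bipartite graph on these two sets, which has $p^{n-1}n^{p-1}$ spanning trees.
\end{proof}

Let $\Omega$ be the maximal pro-$p$ extension of $K_1$, and let $\widetilde\Omega$ be the splitting field of $S$ over $\Omega$. The group $\Gal(\widetilde\Omega/\Omega)$ is $\mathfrak S_n\times\mathfrak S_n$ for odd $p$, and $\mathfrak A_n\times\mathfrak A_n$ for $p=2$. Let $K_1\subset K'\subset\Omega$ with $K'/k$ finite Galois. Since $S_\pm$ stay irreducible over $\Omega$, a class in $K'(S_\pm)^*/p$ dies in $\Omega(S_\pm)$ exactly when it comes from $K'^*$. In particular $V$ embeds in $K'(S_\pm)^*/p$ and meets the image of $K'^*$ trivially.

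\begin{lemma}\label{cheb}
Let $A_\pm\subset K'(S_\pm)^*/p$ be finite subgroups meeting the image of $K'^*$ trivially. Let $\chi:K'^*/p\to\F_p$ be a character, and let $0<r_\pm<n$. If $p=2$, assume that $r_\pm+1\equiv\chi(\mathrm{disc}\,S_\pm)$ modulo $2$. Then there are infinitely many primes $\q$ of $K'$, split completely over $k$, such that
\begin{enumerate}
\item[(a)] the residue symbol at $\q$ agrees with $\chi$ on any given finite subgroup;
\item[(b)] over $K'_\q$, each of $S_\pm$ consists of $r_\pm$ rational points and one further closed point;
\item[(c)] the residue symbols at these rational points are any prescribed characters of $A_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a relation $\prod_s s(a_s)=1$ in $\widetilde\Omega^*/p$, where $s$ runs over the geometric points of $S$ and $a_s\in A_\pm$. We claim that $a_s$ is constant on each of $S_\pm$.

Suppose not. Applying $\gamma-1$ for a suitable $3$-cycle $\gamma$ gives a nontrivial relation supported on three points. Doing the same with a double transposition gives $x\neq1$ in $A_+$, say, such that $s(x)/s'(x)=b_{ss'}^p$ in $\widetilde\Omega$. The stabiliser of $(s,s')$ has no quotient of order $p$. So the $b_{ss'}$ may be chosen equivariantly for all pairs $s\neq s'$. The root of unity $b_{ss'}b_{s's''}/b_{ss''}$ is the same for all distinct triples, and after rescaling it is $1$. The equations $z_s=b_{ss'}z_{s'}$ now define a Galois stable line. By Hilbert 90 it contains a nonzero $z\in\Omega(S_+)$. Then $x/z^p\in\Omega^*=\Omega^{*p}$, a contradiction.

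By Kummer theory, the absolute Galois group of $\widetilde\Omega$ therefore induces every family of characters of the groups $s(A_\pm)$ whose sum over each of $S_\pm$ is zero. Take an element of the absolute Galois group of $K'$ inducing $\chi$. Modify it over $\Omega$ to obtain the cycle types in (b), and then over $\widetilde\Omega$ to obtain the characters in (c). Chebotarev's theorem finishes the proof.
\end{proof}

We write $q$ for the prime of $K$ below $\q$. A class in $\Pic(C_q)/p$ is determined by its degree and its values on $V$. So if $V\subset A_\pm$, \emph{the classes of the rational points in (b) are arbitrary classes of degree one}. Also $S_+$ and $S_-$ belong to $R_q$, since $\LL$ is a $p$-th power over $K_1$.

We shall produce constants by the following form of class field theory. Let $\Sigma$ be a finite set of places of $K$, containing those above $p\infty$, such that the ring of $\Sigma$-integers is principal. Suppose given classes $c_v\in K_v^*/p$ for $v\in\Sigma$, and finitely many $n_q\in\F_p$ for $q\notin\Sigma$. They are the local classes and valuations of an element of $K^*/p$, unramified elsewhere, if and only if
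\begin{equation}\label{cft}
\sum_{v\in\Sigma}(e,c_v)_v+\sum_qn_q\,e(q)=0\quad\text{for every $\Sigma$-unit }e.
\end{equation}
Here $e(q)$ is the residue symbol. If $p$ is odd and the data are inverted by $\tau$, we replace a solution $c$ by $(c/\tau c)^{(p+1)/2}$ to get $c\cdot\tau c=1$.

\section{Parity of ranks}\label{parity}

Let $\Sigma_0$ be a finite $\tau$-stable set of places of $K$. We take it to contain those above $\Sigma_1$ and to be large enough for \eqref{cft}. We also require that outside $\Sigma_0$ the closure of $S$ is \'etale and $f$ is a unit along the special fibre. The \emph{twisting primes} of $c\in K^*$ are the primes $q\notin\Sigma_0$ with $p\nmid v_q(c)$.

\begin{defin}
An element $c\in K^*$ is \emph{admissible} if it is a $p$-th power at every place of $\Sigma_0$ and satisfies the following condition. For odd $p$, we require $c\cdot\tau c=1$. For $p=2$, we require its twisting primes to be standard for $cf$.
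\end{defin}

Let $D_c$ be the cover $y^p=cf$, let $J_c$ be its Jacobian, and let $B_c\subset J_c$ be its Prym variety. Let $r(c)$ be the rank of $B_c(K)$ over $\Z[\zeta_p]$. For odd $p$ and admissible $c$, the twisting primes split in $K/k$. In this case $\tau$ extends to $D_c$ by $y\mapsto y^{-1}$, so $D_c$ descends to $k$, and $\tau\sigma\tau=\sigma^{-1}$.

We use the following result, stated for Mordell--Weil ranks in view of (F).

\begin{theorem}[Morgan, {\cite[\S\S1, 10]{Mo}}]\label{morgan}
Let $A/k$ be a principally polarised abelian variety, and $k'/k$ a quadratic extension with character $\chi$. Then $\rk A(k')$ is congruent modulo $2$ to a sum of local terms. These vanish at the places split in $k'$ and at the finite places $v\nmid2$ of good reduction. If the polarisation comes from a symmetric line bundle over $k_v$, the term at $v$ is
$$\dim_{\F_2}\big(A(k_v)/\Nm A(k'\otimes k_v)\big)+2\,\mathrm{inv}_v(\chi\cup\psi),$$
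where $\psi$ is the Dickson invariant of the Galois action on $A[2]$.
\end{theorem}

\begin{prop}\label{odd}
The rank $r(c)$ is odd for every admissible $c$. For $p=2$ this may require multiplying $h_+$ and $f$ by a constant and enlarging $\Sigma_0$, which can be done preserving Proposition \ref{construct}.
\end{prop}

\begin{proof}
Let $p=2$. For a nonsquare $c$ and $k'=k(\sqrt c)$ we have $r(1)+r(c)=\rk J_1(k')-\rk J(k')$. By Theorem \ref{morgan} this is even when $c$ is admissible. It remains to make $r(1)$ odd.

Apply Lemma \ref{cheb}, with $\chi$ a valuation above $v_0$, and then \eqref{cft}. We get $c_0$ which is a nonsquare unit at $v_0$ and a square at the other places of $\Sigma_0$. It has one twisting prime, and that prime is standard. If $R_\pm$ are the ramification divisors of $D_1$, then $R_+\sim R_-$ and $\pi^*\LL\sim2R_+$. So the canonical class of $D_1$ is divisible by $2$, and the polarisation of $J_1$ comes from a symmetric line bundle.

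By \ref{construct}(5), the reduction of $D_1$ at $v_0$ is geometrically irreducible with one node, of thickness $2$. Hence $J_1[2]$ is unramified at $v_0$ and the component group is $\Z/2$. For an unramified extension, the cokernel of the norm is computed on the component group (\cite[\S4]{Ma}). So the local term of $J_1$ at $v_0$ is $1$. All other terms for $J_1$ and $J$ vanish, and $r(1)+r(c_0)$ is odd. If $r(1)$ is even, replace $f$ by $c_0f$. The place $v_0$ stays standard by Lemma \ref{good}(a).

Let $p$ be odd. We use the regulator argument of \cite{DD} and \cite{DGKM}. The map $b=\sigma-\sigma^{-1}$ is an isogeny over $k$ from $B_c$ to its twist by $K$. The Birch--Swinnerton-Dyer quotient, which is defined by (F), is invariant under isogeny and Weil restriction (\cite[I.7]{Mi}, \cite{Mi2}). Therefore
$$\frac{\BSD(J_c/K)\,\BSD(J/k)^2}{\BSD(J_c/k)^2\,\BSD(J/K)}=1.$$
Compute all four terms with differential forms defined over $k$. The local factors at split places cancel, including those above $p\infty$. Torsion subgroups and Tate--Shafarevich groups contribute even powers of $p$. The discriminants, and the remaining local factors other than Tamagawa numbers, are prime to $p$. By \ref{construct}(6), the Tamagawa numbers contribute a power of $p$ whose exponent is congruent to $n-1$ modulo $2$, hence is odd.

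For the regulators, put $P=B_c(k)\otimes\Q$. It has dimension $r(c)$ over $\Q(\zeta_p+\zeta_p^{-1})$. The decomposition
$$J_c(K)\otimes\Q=\pi^*(J(K)\otimes\Q)\oplus P\oplus bP$$
is orthogonal for the height pairing. The map $\pi^*$ multiplies heights by $p$. The adjoint of $b$ is $-b$, and $-b^2$ has norm $p$ from $\Q(\zeta_p+\zeta_p^{-1})$ to $\Q$. So the regulators contribute $p^{\rk J(K)+r(c)}$ times a rational square. Thus $\rk J(K)+r(c)$ is odd. Finally $\rk J(K)$ is even by Theorem \ref{morgan} and \ref{construct}(6).
\end{proof}

\section{Selmer groups}\label{selmer}

For admissible $c$, apply \S\S\ref{descent}--\ref{local} to $cf$ over $K$. We write $L_v(c)$, and so on, when $c$ has to be specified. Let
$$X_c\subset H^2(C_K,\mu_p),\qquad\widetilde X_c\subset\widetilde H,\qquad Y_c\subset H$$
consist of the classes lying at every place in $M_v$, $\widetilde L_v$ and $L_v$ respectively. By Lemma \ref{good}, the groups $X_c$, $Y_c/E$ and $\widetilde X_c$ are finite. Only twisting primes can fail to be standard, and only when $p$ is odd.

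The ramification divisor over $S_+$ is a torsion element of $G'$. Its image under $\tilde\delta$ is, up to sign, a lift $\tilde u_c\in\widetilde X_c$ of $\lambda=c_1(\LL)\in H^2(C_K,\mu_p)$. Over $K_1$ we have $\tilde u_c=\pm du_c$, where
$$u_c=\res(h_+,cf)=(-h_-/c,\ h_+),\qquad N_+u_c=N_-u_c=\rho.$$
If $\lambda=0$, which always holds for odd $p$, then $u_c\in H$. In that case $u_c$ is the image of the torsion element $(R_+-\pi^*\dv\vartheta,\,h_+)$ of $G$, and we put $Y_c^{t}=E\cdot\langle u_c\rangle$. If $\lambda\neq0$ we put $Y_c^t=E$. In both cases $Y_c^t\subset\partial(G_{\rm tors})$. Set
$$\overline X_c=X_c/\langle\lambda\rangle,\qquad\overline Y_c=Y_c/Y_c^t.$$

\subsection{Duality}\label{duality}
The group $H$ is its own orthogonal in the restricted product of the $H_v$. Its sum with the restricted product of the $L_v$ is closed, even if finitely many $L_v$ are made smaller. This follows from Lemma \ref{good}(b) and the compactness of id\`ele class groups modulo $p$.

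We obtain the usual comparison of Selmer groups. Suppose the $L_v$ are replaced by other Lagrangians $L_v'$ at finitely many places, and put $\Pi_v=(L_v+L_v')/(L_v\cap L_v')$. Then \emph{the global classes lying everywhere in $L_v+L_v'$ have Lagrangian image $\Lambda$ in $\bigoplus\Pi_v$}. For odd $p$ the same holds for $X_c$ and the $M_v$. Indeed the image of $H^2(C_K,\mu_p)$ is its own orthogonal in the restricted product of the local groups (\cite{Sa}).

\subsection{The pairing}
Let $x\in X_c$. Its restriction to $S$ is a locally trivial Brauer class, so $x$ lifts to some $\tilde x\in\widetilde H$. Choose $y_v\in H_v$ with $\tilde x_v-dy_v\in\widetilde L_v$. By \eqref{exact}, $y_v$ is unique modulo $L_v$. For $w\in Y_c$ put
$$[x,w]_c=\sum_v\langle y_v,w\rangle_v.$$
This is a form of the Cassels--Tate pairing. Suppose $v$ is neither in $\Sigma_0$ nor a twisting prime, and $\tilde x$ and $w$ are unramified at $v$. Then the term at $v$ is zero, by Lemma \ref{good}(b). The sum is independent of $\tilde x$ by Hilbert reciprocity. By duality, the left kernel is the image of $\widetilde X_c$; in particular it contains $\delta G'$. At a standard place, \eqref{recip} gives
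\begin{equation}\label{term}
\langle y_v,w\rangle_v=\pm A(Z)\quad\text{if }\tilde x_v=c_1(Z)\text{ and }w_v=\res A,\text{ with $A$ split by }D_c.
\end{equation}

\begin{lemma}\label{right}
The right kernel contains $\partial G$. Hence the pairing factors through $\overline X_c\times\overline Y_c$.
\end{lemma}

\begin{proof}
Let $w=\res A$, with $A\in\Br(U_K)$ split by $D_c$. Lift $A$ to $\tilde A\in H^2(U_K,\mu_p)$, as in Lemma \ref{cup} if $p$ is odd. The local pairings of $\tilde x$ with $\tilde A$ sum to zero. So it suffices to show that $\tilde A$ is orthogonal to each $\widetilde L_v$. This group is generated by classes $c_1(\Nm Z)$ and, for odd $p$, classes $t\cup cf$. Both kinds are orthogonal to $\tilde A$.
\end{proof}

\begin{prop}\label{criterion}
Suppose that the pairing has trivial kernel in $\overline Y_c$. Then its kernel in $\overline X_c$ contains a nonzero element whose Brauer class is split by $D_c$.
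\end{prop}

\begin{proof}
By Lemma \ref{right}, $\partial G=\partial(G_{\rm tors})$. So $G=G_{\rm tors}+(1-\sigma)G'$ by \eqref{exact}. Suppose that $\delta G'\subset\langle\lambda\rangle$. Then $G'$ is generated by torsion and the image of $G$, so $G=G_{\rm tors}+(1-\sigma)G$. But $G/G_{\rm tors}$ is a finitely generated $\Z[\zeta_p]$-module of rank $r(c)$, and $r(c)>0$ by Proposition \ref{odd}. Hence $\delta G'$ has nonzero image in $\overline X_c$.
\end{proof}

For odd $p$, the involution $\tau$ acts on all these groups, and superscripts $\pm$ denote its eigenspaces. Since $\tau$ exchanges $S_+$ and $S_-$, it changes the sign of $\langle\ ,\ \rangle$. Thus $X_c^\pm$ pairs only with $\overline Y_c^{\,\mp}$. Define
$$\kappa(c)=\dim X_c^+-\dim X_c^-+\dim\overline Y_c^{\,+}-\dim\overline Y_c^{\,-}.$$
For $p=2$, let $\kappa(c)\in\{0,1\}$ be the parity of $\dim\overline X_c+\dim\overline Y_c$.

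\section{Two preliminary twists}\label{prelim}

Whenever we pass from $c$ to $cc'$, we let $\Sigma$ be a finite $\tau$-stable set containing $\Sigma_0$ and the twisting primes of $c$. The element $c'$ will be a $p$-th power at all places of $\Sigma$. New primes are always chosen away from the ramification of the finitely many classes already in play. We write $\tr$ for the trace map from $H^3(C_{K'},\mu_p^{\otimes2})$ to $K'^*/p$.

\begin{lemma}\label{balance}
There is an admissible $c$ with $X_1\subset X_c$ and $\kappa(c)\in\{0,1\}$. For odd $p$, the difference $\dim\overline Y_c^{\,+}-\dim\overline Y_c^{\,-}$ is the same for all admissible $c$.
\end{lemma}

\begin{proof}
We may assume that $p$ is odd. The conditions $L_v$ of two admissible twists differ only at primes split in $K/k$. In the notation of \S\ref{duality}, let $\Pi=\bigoplus\Pi_v$, and let $L$ be the image in $\Pi$ of either set of conditions. Then $(\Lambda\cap L)^-$ is the annihilator of $\Lambda^++L^+$, so
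$$\dim(\Lambda\cap L)^+-\dim(\Lambda\cap L)^-=\dim\Lambda^++\dim L^+-\dim\Pi^+.$$
For both twists $\dim L^+=\frac14\dim\Pi$. Since $u_c$ is a nonzero element of $(Y_c/E)^+$, the second assertion follows.

It now suffices to change $\dim X_c^+-\dim X_c^-$ by $2$, in either direction, without losing any class of $X_c$. Let $\tau$ act on $K_1$ trivially on $k_1$. Take $t,t'\in V$ with nonzero Weil pairing.

Suppose we twist at $q$ and $\tau q$, where the points of $S_q$ span the hyperplane $\ker t$ of $\Pic(C_q)/p$. The cup product is symmetric, so exactly two Lagrangians contain this hyperplane. By Lemma \ref{good}(c) they are the old and the new $M_q$. The two eigenspaces of $\Pi_q\oplus\Pi_{\tau q}$ are orthogonal hyperbolic planes, and $\Lambda^\pm$ is the old or the new line in each. So $X_c^\pm$ gains one dimension if $\tr(x\cup t)$ is a $p$-th power at $\q$ for all $x\in X_c^\pm$. Otherwise it is replaced by the hyperplane on which this holds.

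First choose such a $\q$ by Lemma \ref{cheb} with $\chi=0$. By \eqref{cft} there is a twist with valuations $q-\tau q$. It adds classes $x^+$ and $x^-$ to $X_c$. Their Brauer classes have residues at $q$ which are nonzero multiples of $t$. So $\tr(x^\pm\cup t')$ have valuation prime to $p$ at $\q$.

Next choose a second such prime, with $t'$ in place of $t$, and with $\chi=v_\q+v_\q\circ\tau$ or $\chi=v_\q-v_\q\circ\tau$. This character kills the $\Sigma$-units and the classes $\tr(x\cup t')$ for $x\in X_c$. It kills exactly one of $\tr(x^\pm\cup t')$, and we may choose which. By \eqref{cft} we can twist again, trivially at $\Sigma$. This leaves $M_q$ and $M_{\tau q}$ unchanged, by the uniqueness noted above. One eigenspace now gains a dimension and the other loses one, and $X_c$ is retained.
\end{proof}

\begin{defin}
An admissible $c$ is \emph{reduced} if $Y_c$ contains no class $(t|_{S_+},1)$ with $0\neq t\in H^1(C_K,\mu_p)$.
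\end{defin}

\begin{lemma}\label{unram}
Let $q$ be a twisting prime of $c$ which splits in $K_1$, and suppose that $\rho$ is a unit and not a $p$-th power at some $\q\mid q$. If $t\in H^1(C_q,\mu_p)$ and $(t|_{S_+},1)\in L_q(c)$, then $t$ is unramified.
\end{lemma}

\begin{proof}
Write $t=c^et_0$ with $t_0$ unramified. Then $(t|_{S_+},1)\,u_c^e$ is an unramified element of $L_q(c)$, so it vanishes on $S_-\in R_q$. Thus $\rho^e$ is a $p$-th power at $\q$, and $p\mid e$.
\end{proof}

\begin{lemma}\label{reduced}
There is a reduced $c$ with $X_1\subset X_c$ and $\kappa(c)\in\{0,1\}$.
\end{lemma}

\begin{proof}
Start from Lemma \ref{balance}. Choose characters $\chi_i$ of $K_1^*/p$, nonzero on $\rho$, which separate the images of the $\Sigma$-units of $K$. For each $i$, Lemma \ref{cheb} gives two primes $q_i,q_i'$ at which each of $S_+$ and $S_-$ spans $\Pic/p$. By \eqref{cft} there is $c'$ with valuations $1$ at $q_i$ and $-1$ at $q_i'$, and the opposite ones at their conjugates. These primes are standard. So $X_{cc'}=X_c$, and $\kappa(cc')\in\{0,1\}$.

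Let $(t|_{S_+},1)\in Y_{cc'}$. By Lemma \ref{unram}, $t$ is unramified at the new primes. Since $R_{q_i}$ projects onto $\F_p[S_{+,q_i}]$, the class $t$ vanishes at all points of $S_{+,q_i}$. Hence it is trivial on $C_{q_i}$, and so $t$ is an element $e\in K^*/p$. By Lemma \ref{good}(b), $e$ is the class of a $\Sigma$-unit. It is killed by all $\chi_i$, so it is a $p$-th power in $K_1$. By \ref{construct}(3) it is trivial.
\end{proof}

\section{Twisting by special primes}\label{special}

Let $c$ be reduced. Let $X^0$ be the kernel of the degree map $\deg:X_c\to\F_p$, and put $\overline X{}^0=X^0/\langle\lambda\rangle$. Call a subspace \emph{balanced} if it has codimension $2$ and, for odd $p$, is $\tau$-stable with codimension $1$ in each eigenspace. This section proves the following.

\begin{prop}\label{moves}
In each of the following cases there is a reduced $cc'$ with $X_{cc'}=X_c$ and with the property stated. The identifications commute with $\tau$.
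\begin{enumerate}
\item[(A)] Given a balanced subspace of $\overline Y_c$, the group $\overline Y_{cc'}$ is identified with it, compatibly with the pairings.
\item[(B)] Given a linear form $\mu$ on $\overline Y_c$, vanishing on $\overline Y_c^{\,+}$ if $p$ is odd, the group $\overline Y_c$ is identified with a balanced subspace of $\overline Y_{cc'}$, and
$$[x,w]_{cc'}=[x,w]_c+\deg(x)\,\mu(w)\qquad(x\in X_c,\ w\in\overline Y_c).$$
Moreover the kernel of the pairing in $\overline X{}^0$, if nonzero, becomes strictly smaller.
\end{enumerate}
\end{prop}

\subsection{Independence of classes}
Choose $K_1\subset K_0\subset\Omega$, finite Galois over $k$ and unramified above $v_0$, over which $X^0$ dies. To do so, first kill the image of $X^0$ in $H^1(K_1,J[p])$; it is unramified above $v_0$ because these places are standard. What remains is constant, and dies in a $p$-power cyclotomic extension.

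Let $\nu:K_0^*/p\to\F_p$ be the valuation at a place above $v_0$ if $p=2$. If $p$ is odd, let $\nu$ be the average of such a valuation and its transform by a lift of $\tau$. Then $\nu(\rho)=1$. For odd $p$, the character $\nu$ is $\tau$-invariant on the classes fixed by $\Gal(K_0/K)$. For $p=2$, it kills the discriminants of $S_\pm$.

For $y\in H_{K_0}$ write $\nu(y)=\nu(N_+y)$. Thus $\nu(u_c)=1$. Both norms are trivial on $E_{K_0}$, because $S_\pm\in p\Pic(C_{K_0})$. Let $E_\pm$ be the image of $H^1(C_{K_0},\mu_p)$ in $K_0(S_\pm)^*/p$.

\begin{lemma}\label{indep}
Let $z\in\widetilde X_c$ lift an element of $X^0$, and write $z_{K_0}=dy$. Then $N_+y=N_-y$. If $y\in E_+\times E_-$, then $z=0$.
\end{lemma}

\begin{proof}
By \eqref{exact}, $y\in L_v$ at every place $v$ of $K_0$. The first claim follows from Lemma \ref{lagr}.

Let $j_+$ be the inclusion of $C\setminus S_+$. Over $K_0$, the sheaf $j_{+!}\mu_p$ has no $H^0$ and no $H^1$, because $S_+$ is irreducible and $H^1(C_{K_0},\mu_p)\to E_+$ is injective. By Hochschild--Serre, its $H^2$ over $K$ injects into its $H^2$ over $K_0$. The same holds for $S_-$. So if $y\in E_+\times E_-$, then $z$ dies in both groups over $K$. Hence $z=dw$, where $w\in Y_c$ has the form $(t|_{S_+},t'|_{S_-})$ with $t,t'\in H^1(C_K,\mu_p)$. Since $c$ is reduced, $t=t'$ and $z=0$.
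\end{proof}

Choose a complement $Y'$ of $Y_c^t$ in $Y_c$. For odd $p$, take it $\tau$-stable and inside $\ker\nu$. Choose $z_1,\dots,z_r\in\widetilde X_c$ lifting a basis of the kernel of the pairing in $\overline X{}^0$, and write $z_i=dy_i$ over $K_0$. Adding multiples of $\tilde u_c$, we arrange that $\nu(y_i)=0$. For odd $p$ we take the $z_i$ to be eigenvectors. By Lemma \ref{indep}, the sum
$$\mathscr A=\langle u_c\rangle\oplus Y'\oplus\langle y_1\rangle\oplus\dots\oplus\langle y_r\rangle$$
is direct and embeds in $H_{K_0}/(E_+\times E_-)$.

Fix lifts $\tilde x$ of the classes $x\in X_c$, compatibly with $\tau$. Enlarge $\Sigma$ so that these lifts, the $z_i$ and $Y'$ are unramified outside it. If $X_c\neq X^0$, fix a $\tau$-invariant $x_*\in X_c$ of degree $1$.

\subsection{Special primes}
We fix sets $\mathsf B_\pm$ of symbols, $2g+2$ in all, and two $\F_p$-linear combinations $m,m'$ of them. If $g\geq2$, take $\mathsf B_+=\{b_0,\dots,b_{2g-2}\}$, $\mathsf B_-=\{b_0',b_1',b_2'\}$ and
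$$m=b_1+b_2-2b_0+b_0'-b_1',\qquad m'=b_0+b_1'-b_2'.$$
If $g=1$, take $\mathsf B_+=\{b_0,b_1\}$, $\mathsf B_-=\{b_0',b_1'\}$ and
$$m=b_1-b_0+2b_0'-2b_1',\qquad m'=2b_0-b_1'.$$
On each of $\mathsf B_\pm$, the components of $m$ and $m'$ are linearly independent, and that of $m$ has degree $0$. The degree of $m'$ is $1$. The number $(m,m)=\sum_b\epsilon_bm_b^2$ equals $4$ or $-6$. So it is nonzero for odd $p$ and zero for $p=2$.

\begin{defin}
A prime $\q$ of $K_0$, split completely over $k$, is \emph{special of type $1$} if the following hold.
\begin{enumerate}
\item[(i)] The residue symbol at $\q$ agrees with $\nu$ on the $\Sigma$-units of $K$, on $N_\pm\mathscr A$, and on the classes $\tr(\tilde x\cup h_+)$.
\item[(ii)] Each of $S_{\pm,q}$ consists of rational points labelled by $\mathsf B_\pm$ and one further point.
\item[(iii)] The labelled points span $\Pic(C_q)/p$, with the single relation $m$. The class of $m'$ is that of $x_*$, if $x_*$ is defined.
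\end{enumerate}
It is \emph{special of type $0$} if the same holds with $b_0'$ omitted and with no relation.
\end{defin}

Thus $R_q=\langle S_+,S_-,m\rangle$ in type $1$, and $R_q=\langle S_+,S_-\rangle$ in type $0$.

\begin{lemma}\label{exist}
Let $\ell,\ell'$ be linear forms on $\mathscr A$. There are infinitely many special primes of type $1$ with $y(m)=\ell(y)$ and $y(m')=\ell'(y)$ for all $y\in\mathscr A$. For odd $p$, there are infinitely many of type $0$ with $y(m')=\ell'(y)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{cheb} with $\chi=\nu$. Take for $A_\pm$ a group containing $V$ which, together with $K_0^*$, generates the projection of $\mathscr A$. For $p=2$ the sets $\mathsf B_\pm$ have odd size, as that lemma requires.

The class of $x_*$ at $q$ has values $\nu(\tr(x_*\cup t))$ on $t\in V$. So (iii) can be achieved by prescribing the characters of the labelled points on $V$. We may still alter these characters by arbitrary characters of $A_\pm/V$. The components of $m$ and $m'$ are independent, and $\mathscr A$ embeds in $A_+/V\times A_-/V$. Hence every pair $(\ell,\ell')$ occurs.
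\end{proof}

\emph{We always take $\ell(u_c)=\ell'(u_c)=0$.} Let $c'$ be a $p$-th power at $\Sigma$, with $c'\cdot\tau c'=1$. For odd $p$, suppose that its twisting primes are special primes and their conjugates. For $p=2$, suppose that they are two primes of type $1$. These primes are standard, so $cc'$ is admissible and $X_{cc'}=X_c$. By Lemma \ref{unram}, a class $(t|_{S_+},1)\in Y_{cc'}$ is unramified at the new primes, and so lies in $Y_c$. Thus $cc'$ is reduced. Statements at $\tau q$ will follow from those at $q$ by conjugation.

\subsection{The new Selmer group}
Let $q$ be one of these special primes. The component on $S_+$ of any element of $R_q$ has degree $0$. So the norms of elements of $L_q(cc')$ are unramified, and
$$L_q(cc')=\langle u_{cc'}\rangle\oplus L_q^0,\qquad L_q^0=\{w\in L_q(cc'):N_\pm w=1\}.$$
Put $L_q^\natural=\langle u_c\rangle\oplus L_q^0$. This is Lagrangian, because $u_c=u_{cc'}\cdot(c',1)$ and $(c',1)$ is orthogonal to $L_q^0$. It contains $u_c$, the constants, and the unramified classes vanishing on $R_q$. So in type $0$ it equals $L_q(c)$. In type $1$ it meets $L_q(c)$ in the hyperplane generated by the constants and the unramified $w\in L_q(c)$ with $w(m)=0$. In that case $\Pi_q$ is a plane, containing an \emph{old line} $L_q(c)$ and a \emph{new line} $L_q^\natural$.

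The new line is spanned by a class $\res(\varphi,cc'f)$ with $\dv\varphi\equiv m$ modulo $S_\pm$. Multiply $c'$ by a unit $c_0$ at $q$. This multiplies that class by an unramified class with trivial norms and with value $-(m,m)\,c_0(q)$ on $m$. Consequently
\begin{itemize}
\item for $p=2$, the new line does not depend on $c'$;
\item for odd $p$, every line other than the old one is the new line for a suitable class of $c'$ in $K_q^*/p$ of valuation $1$.
\end{itemize}

Let $Y^\natural$ be the Selmer group defined by $L_q^\natural$ at the new primes and by $L_v(c)$ elsewhere. We claim that
$$\Theta(w)=w\cdot(c',1)^{-\nu(w)}$$
is an isomorphism $Y^\natural\to Y_{cc'}$. Indeed $\Theta$ preserves norms. For $w$ in either group, $N_+w$ is the class of a $\Sigma$-unit, so its symbol at each new prime is $\nu(w)$. Hence $w\in L_q^\natural$ if and only if $\Theta w\in L_q(cc')$. At every other place $(c',1)\in L_v(c)=L_v(cc')$. This proves the claim. Note that $\Theta$ takes $Y_c^t$ to $Y^t_{cc'}$ and is the identity on $\ker\nu$.

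\subsection{The new pairing}
Let $w\in Y'\cap Y^\natural$ and $x\in X_c$. The sums defining $[x,\Theta w]_{cc'}$ and $[x,w]_c$ have the same terms away from the new primes. At the new primes the terms of the second sum vanish. At a special prime $q$, write $\Theta w=w^0u_{cc'}^{\nu(w)}$ with $w^0=wu_c^{-\nu(w)}$.

By Lemma \ref{good}(c), $w^0=t|_S$ with $t$ unramified. Apply \eqref{term} with $A=(t,cc'f)$. Since $X^0$ dies at $q$, the class of $x$ at $q$ is $\deg(x)\,m'$. So the contribution of $w^0$ is
$$\pm v_q(c')\,t(x_q)=\pm v_q(c')\deg(x)\,\ell'(w).$$
In the same way, with $A=(h_+,cc'f)$, the other factor contributes $\pm\nu(w)\,v_q(c')\,\nu(\tr(\tilde x\cup h_+))$. For odd $p$ this is zero, since $\nu(w)=0$. For $p=2$ it is the same at the two primes, and cancels. Writing $\ell'_q$ for the form chosen at $q$, we obtain
\begin{equation}\label{old}
[x,\Theta w]_{cc'}-[x,w]_c=\pm\deg(x)\sum_{q\ \rm special}v_q(c')\,\ell_q'(w^*),
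\end{equation}
where $w^*=w$ for $p=2$ and $w^*=w/\tau w$ for odd $p$.

Now let $w\in Y^\natural$ be arbitrary. Multiplying by a constant, we may assume that $w$ is unramified outside $\Sigma$ and the new primes. Let $x_i$ be the image of $z_i$, and compute $[x_i,\Theta w]_{cc'}$ with the lift $z_i$. Only the new primes contribute. At a special prime we may take $y_q=y_i$, and $y_i(S_\pm)=0$ by Lemma \ref{indep}. So the term at $q$ is zero in type $0$. In type $1$ it is
\begin{equation}\label{new}
\pm e\,\ell(y_i),\qquad\text{where }\val(w)\equiv e\,m\ \text{ modulo }\langle S_+,S_-\rangle.
\end{equation}

\subsection{Proof of Proposition \ref{moves}}
By condition (i) and \eqref{cft}, there is a suitable $c'$ with valuations $q+q'$ when $p=2$, for any two primes of type $1$. For odd $p$ there is one with valuations $q-\tau q$, for any special $q$.

(A) Identify $\overline Y_c$ with $Y'$, and take all forms $\ell'$ to be zero. For $p=2$, take two primes whose forms $\ell$ cut out the given subspace. For odd $p$, take one prime such that $\ell$ and $\ell\circ\tau$ cut it out. Then $Y_c$ maps onto the sum of the two old lines, so this sum is $\Lambda$. Hence $Y^\natural$ is the kernel of that map. The claim follows from \eqref{old}.

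(B) Choose $q$ of type $1$ with $\ell=0$ on $Y'$, and with $\ell(y_1)\neq0$ if $r>0$. Choose $\ell'_q$ so that its term in \eqref{old} is $\deg(x)\mu(w)$ when $v_q(c')=1$. At the other special prime used below we take $\ell'=0$.

Let $p=2$. By Lemma \ref{quad}, the form $Q_q^c$ vanishes on $L_q(c)$, which contains $u_c$. It also vanishes on $L_q^0$, by (b) and (c) of that lemma. So the old and new lines are the two isotropic lines of $\Pi_q$. Change the condition at $q$ alone. The line $\Lambda$ is isotropic by Lemma \ref{quad}(a). It is not the old line, because $Y_c$ maps to zero in $\Pi_q$. So it is the new line, and the Selmer group gains a class $w_1$ with $e\neq0$ in \eqref{new}.

The valuations of $w_1$ above $q$ are not constant on $S_+$. So $\mathscr A\oplus\langle w_1\rangle$ still embeds in $H_{K_0}/(E_+\times E_-)$, and Lemma \ref{exist} applies to it. Choose $q'$ of type $1$ with $\ell=0$ on this group. The same argument, with the same quadratic forms, adds a second class. Thus $Y_c$ has codimension $2$ in $Y^\natural$. If $r>0$, then $[x_1,\Theta w_1]_{cc'}\neq0$ by \eqref{new}.

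Let $p$ be odd. The space $\Lambda\subset\Pi_q\oplus\Pi_{\tau q}$ is $\tau$-stable and complementary to the sum of the old lines. So it is spanned by vectors $(\omega,\tau\omega)$ and $(\omega',-\tau\omega')$, with $\omega,\omega'$ not on the old line. Isotropy gives $2\langle\omega,\omega'\rangle_q=0$. The form on $\Pi_q$ is alternating, so $\omega$ and $\omega'$ span the same line. Prescribe the class of $c'$ at $q$ so that this is the new line, and prescribe the inverse conjugate class at $\tau q$.

To realise these classes, start with an element with valuations $q-\tau q$. It must be corrected by a unit class $c_0$ at $q$ and by $\tau c_0^{-1}$ at $\tau q$. Choose a prime $q'$ of type $0$ as in Lemma \ref{exist}, using $\chi=\nu+e'v_\q$ with $e'\in\F_p$. This character agrees with $\nu$ on all the classes in (i). For a suitable $e'$, condition \eqref{cft} holds for $\Sigma\cup\{q,\tau q\}$, with these unit classes and the valuations $q'-\tau q'$. This gives the correction.

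Since $q'$ has type $0$, it does not affect $Y^\natural$. Hence $Y^\natural/Y_c\simeq\Lambda$, which has dimension $1$ in each eigenspace. If $r>0$, let $w$ be a new eigenvector of sign opposite to that of $x_1$. The terms \eqref{new} at $q$ and $\tau q$ are equal and nonzero, so $[x_1,\Theta w]_{cc'}\neq0$.

In both cases \eqref{old} gives the formula in (B). In particular the pairing of $X^0$ with the old classes is unchanged. So the kernel in $\overline X{}^0$ does not grow, and it loses $x_1$ if $r>0$.\qed

\section{Period and index over number fields}\label{main}

\begin{prop}\label{split}
Let $k$ and $C$ be as in \S\ref{family}, and let $\alpha\in\Sha\Br(k(C))$ have period $p$. Then $\alpha_K$ is split by $D_c$ for some admissible $c$.
\end{prop}

\begin{proof}
Lift $\alpha$ to $\beta\in H^2(C,\mu_p)$. Every place is standard for $f$, so $\beta\in X_1$. The class $\beta$ is $\tau$-invariant and is not a multiple of $\lambda$. Take $c$ as in Lemma \ref{reduced}. Put $I=\langle\beta\rangle\subset\overline X_c$ if $\kappa(c)=1$, and $I=0$ if $\kappa(c)=0$. Let $W$ be the dual of $\overline X_c/I$, with $\tau$ acting by minus its transpose. The operations of Proposition \ref{moves} change neither $X_c$ nor $\kappa(c)$, and we keep the name $c$ after each of them.

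Apply (B) until the kernel in $\overline X{}^0$ is zero, and then once more. Now $\overline Y_c$ maps onto the dual of $\overline X{}^0$ with nonzero kernel, and for odd $p$ this kernel meets both eigenspaces. The map from $W$ to the dual of $\overline X{}^0$ has kernel of dimension at most $1$. So there is a $\tau$-equivariant injection $\iota:W\to\overline Y_c$ such that $[x,\iota w]_c=w(x)$ for all $x\in X^0$.

If $x_*$ is defined, consider the linear form $w\mapsto w(x_*)-[x_*,\iota w]_c$. For odd $p$ it vanishes on $W^+$. Extend it to a form $\mu$ as in (B), and apply (B). We now have $[x,\iota w]_c=w(x)$ for all $x\in X_c$.

Since $\kappa(c)=\dim I$, the subspace $\iota W$ has even codimension if $p=2$. If $p$ is odd, it has the same codimension in both eigenspaces. Repeated use of (A) therefore gives $\overline Y_c=\iota W$. The pairing then has trivial kernel in $\overline Y_c$ and kernel $I$ in $\overline X_c$. By Proposition \ref{criterion}, $I\neq0$, and $\alpha_K$ is split by $D_c$.
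\end{proof}

\begin{theorem}\label{symbol}
Let $C$ be a smooth projective geometrically integral curve over a number field $k$. Let $\alpha\in\Sha\Br(k(C))$ have squarefree period $N$, with $\mu_N\subset k$. Then $\alpha$ is the class of a cyclic algebra of degree $N$.
\end{theorem}

\begin{proof}
A tensor product of cyclic algebras of coprime degrees is cyclic, so we may assume that $N=p$ is prime.

Suppose first that $g\geq2$, or that $g=1$ and $p\geq5$. By Proposition \ref{split}, $\alpha_K=(z,\varphi)$ with $z=cf$. If $p=2$ we are done. If $p$ is odd, $\alpha$ has a dihedral splitting field, and the theorem of Rowen and Saltman (\cite{RS}) applies. Here is the short argument by corestriction (cf. \cite{MT}). Write $\varphi=\varphi_0+\varphi_1z$ with $\varphi_0,\varphi_1\in k(C)$, and note that $z$ has norm $1$ to $k(C)$. If $\varphi_0\varphi_1=0$, then $2\alpha=\mathrm{cor}(z,\varphi)=0$, which is false. Put $e=-\varphi_1/\varphi_0$. The Steinberg relation gives $(z,\varphi)=(z,\varphi_0)-(e,1-ez)$. Hence
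$$2\alpha=-\big(e,\ N_{K(C)/k(C)}(1-ez)\big),$$
and $\alpha$ is a symbol.

If $g\leq1$ and $p\leq3$, apply the first case to a geometrically integral cover of $C$ of degree $5$ and genus at least $2$. It follows that $\alpha$ has index $p$. Division algebras of degree $2$ are cyclic, and so are those of degree $3$, by Wedderburn's theorem.

Finally let $g=0$ and $p\geq5$. Then $C$ becomes $\mathbb P^1$ over an extension of degree at most $2$, where every locally trivial class is zero. So no such $\alpha$ exists.
\end{proof}

\begin{theorem}\label{per-ind}
Let $C$ be a smooth projective geometrically integral curve over a number field $k$. Then every $\alpha\in\Sha\Br(k(C))$ has index equal to its period.
\end{theorem}

\begin{proof}
We may assume that the period is $p^r$ with $r\geq1$. We argue by induction on $r$, for all $k$ and $C$ at once. Adjoining $\mu_p$ changes neither period nor index. By Theorem \ref{symbol}, $p^{r-1}\alpha$ is then split by an extension $F'/k(C)$ of degree $p$. The field $F'$ is the function field of a smooth projective geometrically integral curve over a number field. The class $\alpha_{F'}$ is locally trivial and has period dividing $p^{r-1}$. By induction its index divides $p^{r-1}$. So the index of $\alpha$ divides $p^r$.
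\end{proof}

\begin{cor}
Let $k$ be totally imaginary, and let $\mathscr C$ be a regular proper model of $C$ over the integers of $k$. Then period equals index on $\Br(\mathscr C)$. The classes of squarefree period $N$ are cyclic of degree $N$ if $\mu_N\subset k$.
\end{cor}

\begin{proof}
The Brauer group of $\mathscr C$ over each complete local ring of integers vanishes (\cite[Theorem 10.3.1]{CTS}), and so does that of a complex curve. Hence $\Br(\mathscr C)\subset\Sha\Br(k(C))$.
\end{proof}

\end{document}
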